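# Deterministic rules for the creation, propagation and annihilation of solitons in the coupled sine circle map lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solitonic sector of the coupled sine circle map lattice has so far been described by a probabilistic cellular automaton whose rules are estimated from simulations. We derive deterministic rules from the evolution equation. Solitons are fronts between the travelling wave and the fixed point, and have a unique speed. We give the upper edge of the sector in closed form and confine the lower edge to a narrow strip. The outcome of a collision is fixed by the relative phase of two travelling waves: equal phases annihilate quietly, and opposite phases always burst. The resulting cellular automaton is exact on large scales up to the first burst.

**Keywords.** Coupled map lattice; spatiotemporal intermittency; solitons; cellular automata.

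## 1. Introduction

Lattices of sine circle maps are simple models of mode locking in oscillator arrays, and they display several kinds of spatiotemporal intermittency [1–4]. The lattice considered here evolves by

$$x_i^{t+1}=(1-\epsilon)f(x_i^t)+\frac{\epsilon}{2}\big[f(x_{i-1}^t)+f(x_{i+1}^t)\big]\pmod 1,\tag{1}$$

with $f(x)=x+\Omega-\frac{K}{2\pi}\sin 2\pi x$ and $K=1$. The variables lie in $[0,1)$, and the reduction modulo 1 is made after the sum is formed. We take $i\in\mathbb Z$ and regard a ring as a periodic configuration.

Chatterjee and Gupte [4] studied a travelling wave of this lattice with period two in space and time, and found its stability interval analytically at $\Omega=0$. Jabeen and Gupte [2] found a sector at strong coupling where this wave is the laminar state. It is interrupted by bursts and by moving structures called solitons, like those which spoil directed percolation in other lattices [5]. Pairs of solitons enclose regions of the fixed point $x^\star=\frac1{2\pi}\arcsin2\pi\Omega$. When the two members of a pair meet, they sometimes leave the travelling wave behind and sometimes start a burst.

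The same authors mapped the lattice to cellular automata [1,6], an approach later applied to chimera states [7]. Their automaton for the solitonic sector [1] has four states: travelling wave, burst, soliton and fixed point. Its update probabilities are measured from orbits of (1). At $\Omega=0.0455$, those associated with solitons are non-zero for $0.9<\epsilon<0.96$. To our knowledge, neither this window nor the choice between the two outcomes of a collision has been derived.

In this paper we derive both. Section 2 shows that the window lies between a Maxwell line near $\epsilon=1-2\Omega$ and an explicit line near $\epsilon=1-\Omega$. Section 3 proves deterministic rules for the creation, propagation and annihilation of solitons. They require a variable absent from the four-state automaton, namely the phase of the travelling wave. No simulations are used. All decimal numbers are values of elementary functions or are quoted from [1,2].

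Front speeds in order-preserving bistable lattices are a well-developed subject [8–10]. Lattice (1) is not order preserving, but we show that it is so on a large invariant set. There we give a direct proof of the existence of a speed, since we need uniform constants. We adapt the squeezing method of Fife and McLeod and of Chen [11], the comparison of spreading regions due to Weinberger [12], and the Lyapunov function of Marcus and Westervelt [13].

## 2. Travelling wave laminar states and the motion of solitons

Throughout, $0<\Omega\le0.05$, $0.9\le\epsilon<1$ and $\delta=1-\epsilon$. Write $f=\Omega+s$. The function $s$ is increasing, is convex on $[0,\frac12]$, and satisfies $s'\le2$ and $s(1-x)=1-s(x)$. Moreover,

$$s'\le\rho:=1-\sin(0.01\pi)<1\quad\text{on }[0,0.245]\cup[0.755,1.245].\tag{2}$$

We say that a site *slips* when the sum in (1) is at least 1.

The phase of the wave becomes visible in bond variables $w_i^t=(u_i^t,v_i^t)$. These equal $(x_i^t,x_{i+1}^t)$ if $i+t$ is even and $(x_{i+1}^t,x_i^t)$ if $i+t$ is odd. Equation (1) becomes $w^{t+1}=Qw^t \pmod 1$, where

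$$(Qw)_i=\Big(\Omega+\delta s(v_i)+\tfrac\epsilon2[s(u_{i-1})+s(u_{i+1})],\ \ \Omega+\delta s(u_i)+\tfrac\epsilon2[s(v_{i-1})+s(v_{i+1})]\Big).\tag{3}$$

The map $Q$ preserves componentwise order. It commutes with translations, with reflection and with the exchange of $u$ and $v$. The value $(Q^nw)_i$ depends only on the bonds in $[i-n,i+n]$, which we call the *cone* of $i$.

Since $s(0.24)<0.082$, configurations with values in $R_O=[0,0.24]^2$ keep their values there. The same holds for $R_A=[0.76,1.24]\times[0,0.24]$. By (2), $Q$ contracts both sets by the factor $\rho$ in the supremum norm. Their fixed points are the constant states $O=(x^\star,x^\star)$ and $A=(b,a)$, with $b>0.8$. Since $a\ge f(a)$, we have $O\le A$. Locally,

$$w\in R_A\text{ on the cone of }i\ \Longrightarrow\ |(Q^nw)_i-A|\le\rho^n,\tag{4}$$

and likewise for $O$. The states $A$ and $B=(a,b)$ are the two phases of the travelling wave, and differ by a shift of one site. They are states of (1) only if $b<1$.

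**Proposition 1.** *Let $a_+=\frac1{2\pi}\arcsin4\pi\Omega$. Then $b<1$ if and only if*

$$\epsilon<\epsilon_+(\Omega):=1-\frac{\Omega}{1+2\Omega-a_+}.\tag{5}$$

*In that case there is a $V\in(a,0.2]$ such that $\mathcal C=\{0\le u_i\le1,\ 0\le v_i\le V\text{ for all }i\}$ is invariant, and no slip occurs in $\mathcal C$.*

*Proof.* The map $\phi(y)=\Omega+\delta+\epsilon s(y)$ is an increasing contraction of $[0,0.2]$ into $[0,0.194]$. Let $\bar a$ be its fixed point, and put $\bar b=\Omega+\epsilon+\delta s(\bar a)$. Adding the equations for $\bar a$ and $\bar b$ gives $\bar b-1=2\Omega-\frac1{2\pi}\sin2\pi\bar a$. Hence $\bar b<1$ exactly when $\bar a>a_+$, that is, when $\phi(a_+)>a_+$. As $s(a_+)=a_+-2\Omega$, this is condition (5).

If $\bar b\ge1$, the iterates of the constant state $(1,\bar a)$ increase to $A$, so $b\ge1$. If $\bar b<1$, they decrease to $A$, so $b<1$ and $a\le\bar a$. In the second case choose $V\in(\bar a,0.2]$ with $\Omega+\epsilon+\delta s(V)<1$. For $w\in\mathcal C$, the components of $Qw$ satisfy $u<1$ and $v\le\phi(V)\le V$. ∎

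Sustained irregular motion requires slips. To see this, let $\Phi'=f$, write $w'=Qw$ and $w''=Qw'$, and put

$$\mathcal F(w)=\sum\big[wf(w)-\Phi(w)-\Phi(w')\big].$$

The sum runs over both components and over one spatial period. The coupling in (3) is symmetric, so $\sum w'f(w')=\sum w''f(w)$. Since $\Phi$ is strictly convex,

$$\mathcal F(w')-\mathcal F(w)=-\sum\big[\Phi(w'')-\Phi(w)-f(w)(w''-w)\big]\le0,\tag{6}$$

with equality only if $w''=w$. On a ring, an orbit with finitely many slips therefore satisfies $x^{t+2}-x^t\to0$. For this reason we use slips as the definition of burst activity.

Following the description in [1], we define a soliton as an interface between the travelling wave and the fixed point. To make this precise, let

$$H^-_i=\begin{cases}(0.76,0)&i\le0\\(0,0)&i>0\end{cases}\qquad H^+_i=\begin{cases}(1,V)&i\le0\\(0.24,V)&i>0.\end{cases}$$

**Theorem 2.** *Let $\epsilon<\epsilon_+$. There are a speed $c$, continuous in $(\Omega,\epsilon)$, and an absolute constant $C$ with the following property. If $w$ lies between a translate of $H^-$ and a translate of $H^+$, then its orbit never slips, and*

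$$\sup_{i\le ct-C\log t}|w_i^t-A|\to0,\qquad\sup_{i\ge ct+C\log t}|w_i^t-O|\to0.$$

*Proof.* The absence of slips follows from Proposition 1. Below, $C$ denotes absolute constants.

*Step 1: a sharp front stays sharp.* Let $S_i=A$ for $i\le0$ and $S_i=O$ for $i>0$. Then $S^t=Q^tS$ is non-increasing in $i$ and lies between $O$ and $A$. It equals $A$ for $i\le-t$ and $O$ for $i>t$. Write $\sigma_i$ for its first component, and put $J=[0.24,0.76]$ and $d=0.005$. We claim that at all times

$$[\sigma_{i+1},\sigma_{i-1}]\cap J\ne\emptyset\ \Longrightarrow\ \sigma_{i-1}-\sigma_{i+1}\ge d.\tag{7}$$

This holds at $t=0$. Assume it at time $t$, and suppose that the interval $[\sigma'_{i+1},\sigma'_{i-1}]$ at time $t+1$ meets $J$. There are three cases.

- If $0.3\le\sigma_i\le0.7$, then $\sigma_{i-2}\ge\sigma_i+d$ and $\sigma_{i+2}\le\sigma_i-d$. The second component is non-increasing, and $s'>1.27$ on $[0.295,0.705]$. So the new difference is at least $1.27\epsilon d>d$.
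- If $\sigma_i<0.3$, then $\sigma'_{i+1}\le\Omega+s(0.3)<0.2$, whereas $\sigma'_{i-1}\ge0.24$.
- If $\sigma_i>0.7$, then $\sigma'_{i-1}\ge0.9\,s(0.7)>0.766$, whereas $\sigma'_{i+1}\le0.76$.

This proves (7). Let $X(t)$ be the last bond with $\sigma_i\ge\frac12$, and let $D=110$. By (7), $\sigma_i>0.76$ for $i\le X(t)-D$, and $\sigma_i<0.24$ for $i\ge X(t)+D$. Also $|X(t+1)-X(t)|\le1$, because $S^1$ lies between the two unit translates of $S$. Applying (4) from time $t-n$ gives

$$|S_i^t-A|\le\rho^n\ \text{ for }i\le X(t)-D-2n,\qquad|S_i^t-O|\le\rho^n\ \text{ for }i\ge X(t)+D+2n.\tag{8}$$

For $n>t$ these differences are zero.

*Step 2: other fronts follow $S^t$.* Let $w\in\mathcal C$. Let $\Gamma_t(k)\ge0$ be the supremum of the amounts by which a component of $w_i^t$ exceeds that of $S^t_{i-k}$. It is non-increasing in $k$, and $\Gamma_{t+1}(k)\le2\Gamma_t(k)$. We also have

$$\Gamma_t(k)\le d\ \Longrightarrow\ \Gamma_{t+1}(k+2)\le\rho\,\Gamma_t(k+2).\tag{9}$$

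Indeed, if $u_i>\sigma_{i-k-2}$, then $\sigma_{i-k-2}<u_i\le\sigma_{i-k}+d$. By (7), the interval $[\sigma_{i-k},\sigma_{i-k-2}]$ misses $J$, so (2) applies on $[\sigma_{i-k-2},u_i]$. It always applies to the second components. This gives (9).

Write $\rho=2^{-\alpha}$, fix an integer $n_0\ge2/\alpha$, and put $n_{j+1}=\lfloor(1+\alpha)n_j\rfloor$. If $\Gamma_t(k)\le d\,2^{-n_j}$, then (9) can be used for the next $n_j$ steps. During these steps $\Gamma(k+2)$ does not increase, and at their end it is at most $d\,2^{-n_{j+1}}$. Since $n_j$ grows geometrically, only $O(\log t)$ such rounds occur before time $t$.

If $w\le H^+$, then (4) gives $\Gamma_{t_0}(2t_0)\le\rho^{t_0}$. This starts the iteration at an absolute time $t_0$. The same argument, with deficits in place of excesses, applies if $w\ge H^-$. Thus for $t\ge t_0$,

$$w\le H^+\Rightarrow w_i^t\le S^t_{i-k_t}+\gamma_t,\qquad w\ge H^-\Rightarrow w_i^t\ge S^t_{i+k_t}-\gamma_t,\tag{10}$$

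where $k_t\le C\log(t+2)$, $\gamma_t\le d$ and $\gamma_t\to0$.

*Step 3: the speed.* The state $S^{t'}$ lies between $H^-$ translated by $X(t')-D$ and $H^+$ translated by $X(t')+D$. Applying (10) to it gives

$$|X(t+t')-X(t)-X(t')|\le C\log(t+2).$$

For $t<t_0$ this follows instead from $|X(t+1)-X(t)|\le1$. Hence $X(mt)/mt$ is within $C\log(t+2)/t$ of $X(t)/t$, and within $C\log(m+2)/m$ of $X(m)/m$. So $X(t)/t$ converges to a limit $c$, and

$$|X(t)-ct|\le C\log(t+2).$$

Together with (8) and (10), this proves the stated limits. For fixed $t$, a sufficiently small change of the parameters moves $X(t)$ by at most $2D$. The last inequality then shows that $c$ is continuous. ∎

Solitons close the fixed point region between them when $c>0$. We therefore identify the solitonic sector with the set where $\epsilon<\epsilon_+$ and $c>0$. Let $W(y)=yf(y)-2\Phi(y)$. Then $\Lambda=W(a)+W(b)-2W(x^\star)$ is the difference in $\mathcal F$ per bond between $A$ and $O$.

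**Theorem 3.** *Let $\epsilon<\epsilon_+$.*

*(a) The speed obeys the Maxwell rule $c\Lambda\le0$.*

*(b) If $\epsilon\le1-2.16\,\Omega$, then $c\le0$. If $\epsilon\ge1-2\Omega$, then $c\ge0$.*

*(c) If $\epsilon+2\Omega>1.01$, then $c\ge\frac2\epsilon(\epsilon+2\Omega-1.01)$.*

*(d) If $\Omega\ge0.035$ and $\epsilon\ge0.933$, then $c\ge0.0007$.*

*Proof.* (a) Sum $\mathcal F$ over a window on whose ends $S$ stays constant up to time $t+2$. The boundary terms in the derivation of (6) vanish, so $\mathcal F(S^t)\le\mathcal F(S)$. By (8), the difference of these two numbers is $\Lambda X(t)+O(1)$. Divide by $t$ and let $t\to\infty$.

(b) Put $\theta=2\pi u-\pi$, $g(\theta)=\theta+\sin\theta$ and $h=\pi(2\Omega-\delta)$. The condition $0\le v\le\bar a$ is invariant in $\mathcal C$, and under it (3) gives

$$h\le\theta_i^{t+1}-\tfrac\epsilon2\big[g(\theta_{i-1}^t)+g(\theta_{i+1}^t)\big]\le h+2\pi\delta s(\bar a).\tag{11}$$

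Start from $v=0$, with $\theta_i=\pi,0,-\pi$ for $i<0$, $i=0$, $i>0$ respectively. If the middle expression in (11) were zero, $\theta$ would stay odd in $i$.

So if $h\ge0$, comparison gives $u_0^t\ge\frac12$ for all $t$, and $c\ge0$ by Theorem 2. If $\delta\ge2.16\,\Omega$, then $\Omega<0.0463$ and $\phi(0.18)<0.18$, whence $s(\bar a)<0.036$. The right side of (11) is then negative. So $u_0^t\le\frac12$ for all $t$, and $c\le0$.

(c) For $1.4\le\omega\le\pi\epsilon/2$, define an odd function $\Theta$ by

$$\Theta(\xi)=\omega\xi\quad(0\le\xi\le1),\qquad\Theta(\xi)=\omega+\tfrac\epsilon2g(\Theta(\xi-1))\quad(\xi\ge1).$$

By induction, $\Theta$ is continuous and increasing, has slope at most $\omega$, and satisfies $|\Theta|\le\pi\epsilon$. Also $\Theta(2)>2$. Its defect is the odd function

$$E(\xi)=\tfrac\epsilon2\big[g(\Theta(\xi-1))+g(\Theta(\xi+1))\big]-\Theta(\xi).$$

Suppose that $|E|\le e<h$, and put $c_0=(h-e)/\omega$. Then

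$$\Theta(\xi+c_0)\le h+\tfrac\epsilon2\big[g(\Theta(\xi-1))+g(\Theta(\xi+1))\big].$$

By (11), the orbit starting from $\theta_i=\Theta(-i)$, $v=0$ satisfies $\theta_i^t\ge\Theta(c_0t-i)$. Theorem 2 applies to this orbit, so

$$c\ge(h-e)/\omega.\tag{12}$$

For $\xi\ge1$, we have $E=\frac\epsilon2g(\Theta(\xi+1))-\omega$, which lies between $E(1)$ and $\pi\epsilon/2-\omega$. For $0\le\xi\le1$, with $\theta=\omega\xi$,

$$E=\tfrac\epsilon2\big[g(\omega+\tfrac\epsilon2g(\theta))-g(\omega-\theta)\big]-\theta.\tag{13}$$

Take $\omega=\pi\epsilon/2$. It remains to show that $|E|<\pi/100$ in (13). Put

$$\Delta=\theta-\tfrac\epsilon2g(\theta)\ge0,\qquad\mu=\theta-\tfrac12\Delta,\qquad\beta=\tfrac12(\pi\delta+\Delta).$$

The formula for a difference of sines turns (13) into $-E=T_1+T_2+T_3$, where

$$T_1=\delta(\theta-\omega\sin\mu),\quad T_2=\tfrac12\epsilon\Delta(1-\sin\mu),\quad T_3=\epsilon(\beta-\sin\beta)\sin\mu.$$

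Since $T_2,T_3\ge0$, we have $E\le\epsilon\delta\max(\frac\pi2\sin\theta-\theta)<0.09\times0.331<0.03$.

For the lower bound, note that $\Delta$ and $\mu$ increase with $\theta$, and that $\mu$ is concave in $\theta$. At fixed $\theta$, both $\epsilon\Delta$ and $1-\sin\mu$ decrease with $\epsilon$. Their values at $\epsilon=0.9$, rounded up, are:

| $\theta$ | 0 | 0.4 | 0.6 | 0.8 | 1.0 | 1.2 | 1.4 | $\pi/2$ |
|---|---|---|---|---|---|---|---|---|
| $\Delta$ | 0 | 0.0448 | 0.0760 | 0.1172 | 0.1714 | 0.2406 | 0.3266 | 0.4140 |
| $1-\sin\mu$ | 1 | 0.632 | 0.468 | 0.325 | 0.208 | 0.119 | 0.056 | – |

The three terms are bounded as follows.

- On each interval of the table, use $\Delta$ at the right end and $1-\sin\mu$ at the left end. This gives $T_2\le0.0251$ for $\theta\le1.2$, and $T_2\le0.0175$ beyond.
- The angle $\beta$ is largest at $\theta=\omega$, where $\beta=\frac\pi2-\mu<0.324$. So $T_3\le\beta^3/6<0.0057$.
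- The term $T_1$ is convex in $\theta$. It vanishes at $0$, is negative at $1.2$, and equals $\delta\omega(1-\cos\beta)<0.0075$ at $\omega$.

In both ranges of $\theta$ the sum is below $0.031<\pi/100$. Now (12) gives (c).

(d) The lower bound $\Omega+\frac\epsilon2[s(u_{i-1})+s(u_{i+1})]$ for the new value of $u_i$ increases with $\Omega$ and $\epsilon$. It therefore suffices to construct the comparison profile at $\Omega=0.035$, $\epsilon=0.933$, where $h=0.003\pi$.

Take $\omega=1.46$, so that $\pi\epsilon/2-\omega<0.0056$. At $\theta=0.1825k$, $k=0,\dots,8$, equation (13) gives, to one decimal place,

$$10^3E=0,\ 1.0,\ 2.3,\ 3.2,\ 3.4,\ 2.7,\ 1.1,\ -1.6,\ -6.3.$$

With $\psi=\omega+\frac\epsilon2g(\theta)$,

$$\frac{d^2E}{d\theta^2}=\tfrac\epsilon2\Big[\sin(\omega-\theta)-\tfrac{\epsilon^2}4(1+\cos\theta)^2\sin\psi-\tfrac\epsilon2(1+\cos\psi)\sin\theta\Big]\in[-0.65,\,0.47].$$

The error bound for linear interpolation gives $-0.0084\le E\le0.0062$. Thus (12) holds with $e=0.0084$. ∎

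These results account for the reported location of the sector. At $\Omega=0.0455$ they give $c\le0$ for $\epsilon\le0.9017$, $c\ge0$ for $\epsilon\ge0.909$, and $c>0$ for $0.919<\epsilon<\epsilon_+=0.9542$. The window observed in [1] is $0.9<\epsilon<0.96$.

The four points at which [2] lists frozen travelling wave domains all lie between the two lines of Theorem 3(b). The four points listed there for the onset of solitons have $1.002\le\epsilon+2\Omega\le1.004$. Finally, all the couplings tabulated in [1] are proved to lie in the sector (Table 1).

**Table 1.** Lower bounds on the soliton speed at $\Omega=0.035$, where $\epsilon_+=0.9649$, with the longest soliton lifetimes observed in [1].

| $\epsilon$ | 0.933 | 0.943 | 0.950 | 0.962 |
|---|---|---|---|---|
| $c\ge$ | 0.0007 | 0.006 | 0.021 | 0.045 |
| $T_{max}$ | 19010 | 2481 | 794 | 305 |

## 3. A deterministic cellular automaton for the solitonic sector

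We now assume $\epsilon<\epsilon_+$ and $c>0$. Divide the lattice into cells of length $cL$, and observe it every $L$ steps. Each laminar cell carries one of the letters $O$, $A$, $B$. A soliton is a boundary between $O$ and another letter. The update rule on three adjacent cells is:

| The three cells contain | New state of the central cell |
|---|---|
| only $O$ | $O$ |
| $A$ but not $B$ | $A$ |
| $B$ but not $A$ | $B$ |
| both $A$ and $B$ | burst |

To justify this rule, we specify the lattice states to which it applies. Let $\mathcal A$ and $\mathcal B$ be disjoint finite unions of closed intervals of positive length. They may be unbounded or empty. A family of lattice states, indexed by $L\to\infty$, is a *domain state* for $(\mathcal A,\mathcal B)$ if, for some $\ell=o(L)$:

- $u_i\le V$ whenever $i$ is farther than $\ell$ from $L\mathcal A$;
- $u_i\ge0.76$ whenever $i$ is farther than $\ell$ from the complement of $L\mathcal A$;
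- the same two conditions hold for $v$ and $L\mathcal B$.

This is robust in the sense that the values need not be close to $A$, $B$ or $O$. We first show that a burst creates such a state. The additional hypothesis holds for all entries of Table 1.

**Theorem 4 (creation).** *Suppose that $\Omega+\delta\le0.11$. In the wave $A$, replace $x_1,\dots,x_L$ by arbitrary values with $f(x_i)\ge1$, where $L$ is large. Then the sites $2,\dots,L-1$ slip at the first step. After a time $t_1$ independent of $L$, the lattice is a domain state with $\mathcal A=\mathbb R\setminus(0,1)$ and $\mathcal B=\emptyset$. That is, it contains exactly one pair of solitons.*

At $\Omega=0.035$, for example, any values in $[0.83,1)$ are allowed.

*Proof.* The interior sites of the block slip to values below $\Omega\le x^\star$. At time $t$ they are still at most $x^\star<V$, except within distance $t$ of the ends. Outside the block, at distance more than $t$ from it, the state is still $A$. It therefore suffices to show that $v\le V$ everywhere after a bounded time.

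Consider the sites with $i+t$ odd, which carry $v$. Let $y$ be the mean of $s$ over the two neighbours of such a site at the previous step. A slip only lowers a value, so the new value is at most

$$\Omega+\delta+\epsilon y=(\Omega+\delta)(1-y)+(1+\Omega)y\le0.11+0.94\,y.\tag{14}$$

Since $s(0.13)<0.014$, the bound $0.13$ reproduces itself under (14), and $a\le\bar a\le0.13$. At time 1 this bound can fail at only one such site at each end of the block. Iterating (14) bounds the exceptional values at each end by

$$(0.587)\to(0.432,\,0.432)\to(0.289,\,0.455,\,0.289).$$

At time 4, all values on this sublattice are below $0.37$.

The convex function $0.11+0.94\,s(z)$ lies below the diagonal at $z=0.13$ and at $z=0.37$, and hence between these points. So $\sup v$ falls below $0.2$ in a bounded time. From then on it is bounded by iterates of $\phi$, which converge to $\bar a<V$. ∎

The next theorem describes what the solitons then do. Put $\tau_*=\operatorname{dist}(\mathcal A,\mathcal B)/2c$, with $\tau_*=\infty$ if either set is empty.

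**Theorem 5 (propagation and annihilation).** *Start (1) from a domain state.*

*(a) Let $0<\tau<\tau_*$. For large $L$, no slip occurs up to time $\tau L$. As $L\to\infty$, the value $w^{\lfloor\tau L\rfloor}_{\lfloor\xi L\rfloor}$ tends to $A$ if $\operatorname{dist}(\xi,\mathcal A)<c\tau$, to $B$ if $\operatorname{dist}(\xi,\mathcal B)<c\tau$, and to $O$ if both distances exceed $c\tau$.*

*(b) If $\mathcal B$ is empty and $\mathcal A$ is not, no slip ever occurs. For large $L$, every bond converges to $A$ as $t\to\infty$.*

*(c) If neither set is empty, a slip must occur. The first one comes at time $(\tau_*+o(1))L$.*

*Proof.* Fix $\kappa\in(0,c)$. Apply Theorem 2 to $H^-$ and $H^+$, and recall that $b>0.76$ and $x^\star<V$. For a sufficiently large $n$ we obtain the two facts below. In both, $I$ is an interval of at least $2n+1$ bonds, so that no cone extends beyond both of its ends.

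(G) *If $u\ge0.76$ on $I$, then in $Q^nw$ this holds on $I$ extended by at least $(c-\kappa)n$ at each end.* Indeed, on each relevant cone $w$ lies above a translate of $H^-$ or of its reflection.

(U) *Call a cone clean if $u\le V$ throughout it, or $v\le V$ throughout it. If the cone of $i$ is clean, then $i$ does not slip during $n$ steps. If also $u\le V$ on $I$, and $i$ is farther than $(c+\kappa)n$ from the complement of $I$, then $u_i\le V$ after $n$ steps.* The first assertion follows from Proposition 1. So does the second, if $u\le V$ on the cone. Otherwise $v\le V$ on the cone, and there $w$ lies below a translate of $H^+$ or of its reflection.

Both facts also hold with $u$ and $v$ exchanged.

(a) Take $\kappa$ so small that $2(c+\kappa)\tau<\operatorname{dist}(\mathcal A,\mathcal B)$. Let $N_m$ and $N_m'$ be the neighbourhoods of $L\mathcal A$ and $L\mathcal B$ of radius $\ell+m(c+\kappa)n$. For large $L$, they are more than $2n$ apart as long as $mn\le\tau L$.

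We claim that at time $mn$, $u\le V$ on every interval of at least $2n+1$ bonds that misses $N_m$. We claim the same for $v$ and $N_m'$. This holds for $m=0$. If it holds for $m$, then every cone misses one of the two sets and is therefore clean. By (U), there is no slip in the next $n$ steps, and the claim holds for $m+1$.

The orbit thus follows $Q$ up to time $\tau L$. By (G), the regions where $u\ge0.76$ or $v\ge0.76$ expand at speed at least $c-\kappa$. Now fix $\xi$ in one of the three cases, and decrease $\kappa$ if necessary. Take a multiple of $n$ that is within $n$ of $\tau L-\sqrt L$. At that time, all bonds within distance $2\sqrt L$ of $\xi L$ lie in $R_A$, in its mirror image, or in $R_O$, according to the case. Estimate (4) gives the limit.

(b) The state belongs to $\mathcal C$, so it never slips. By (G), the region where $u\ge0.76$ eventually covers any bounded interval, and (4) applies.

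(c) Part (a) gives the lower bound on the time. Suppose that there is no slip before $(\tau_*+\eta)L$, for some $\eta>0$. Take $\kappa$ small. By (G), at some time before $(\tau_*+\eta/2)L$ there is an interval, of length proportional to $L$, on which both $u$ and $v$ are at least $0.76$.

On $[\frac12,1]$ we have $f(y)\ge y+\Omega$. So the minimum over this interval rises by at least $\Omega$ at each step, while the interval loses one bond at each end. The minimum reaches 1 within $\lceil0.24/\Omega\rceil$ steps. This is a slip, contrary to the assumption. ∎

Consider an initial word with finitely many changes of letter and no $A$ next to a $B$. By Theorem 5, as $L\to\infty$ the automaton gives the state at every cell centre at each step before $\tau_*$. It also gives the time of the first slip to within one step.

In particular, a fixed point region of length $L$ between two travelling waves survives for a time $(1+o(1))L/2c$. If the waves have the same phase, the solitons annihilate without a single slip. If one wave is shifted by one site, the same solitons produce a burst. The two outcomes which [1] records with fractional probabilities are therefore determined in advance, for well-separated solitons, by the relative phase. The pair created in Theorem 4 has equal phases and annihilates quietly.

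The relative phase also controls whether activity can end.

**Corollary 6.** *Suppose that $w_i\in[0.76,1)\times[0,V]$ for all large negative $i$, and $w_i\in[0,V]\times[0.76,1)$ for all large positive $i$. Then, whatever the state in between, slips occur at arbitrarily late times.*

*Proof.* By Proposition 1 and the invariance of $R_A$, each of the two half-lines loses at most one bond per step. The hypothesis therefore holds at all times. If there were no slips after some time, (G) would make the two regions overlap on a long interval. The last argument in the proof of Theorem 5 would then produce a slip. ∎

## 4. Conclusions

The solitons of the coupled sine circle map lattice obey deterministic laws which follow from the evolution equation. They have a unique speed whose sign obeys a Maxwell rule. The sector in which they close the fixed point regions begins near $\epsilon=1-2\Omega$ and ends exactly on the line (5). A block of burst sites creates a pair of solitons, and the relative phase of the adjoining waves decides each collision. Splitting the travelling wave state of [1] into its two phases thus replaces measured probabilities by a proved rule.

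Several questions remain open. Apart from the range in Theorem 3(d), we have not decided whether $c>0$ in the strip $1-2.16\,\Omega<\epsilon\le1.01-2\Omega$, where fronts may be pinned by the lattice [14]. Creation is proved only for the bursts of Theorem 4. The automaton does not describe the interior of a burst, and so does not yield the exponents measured in [1,2]. The presence of two equivalent absorbing states suggests comparing those exponents with parity-conserving models [15], although we have proved nothing about the universality class.
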